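\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{qu}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\bd}{\partial_\infty}
\newcommand{\Sier}{\mathscr S}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1 (#2).}}

\begin{document}

\title[Sierpinski boundaries in dimensions four and five]{Hyperbolic groups with Sierpinski boundary and aspherical manifolds of dimension four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
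Let $G$ be a torsion-free hyperbolic group whose boundary is the $(n-2)$-dimensional Sierpinski space. Lafont and Tshishiku proved that if $n\ge7$, then $G$ is the fundamental group of a compact aspherical $n$-manifold with boundary. We prove this for all $n\ge5$, and we prove that the statement for $n=4$ is equivalent to the $4$-dimensional topological surgery conjecture. With the recently announced failure of that conjecture and proof of the Cannon conjecture, it follows that the statement holds in every dimension except $4$, where it is false.
\end{abstract}

\maketitle

\section{Introduction}

If a compact hyperbolic $n$-manifold has nonempty totally geodesic boundary, then the boundary at infinity of its fundamental group is the Sierpinski space $\Sier^{n-2}$. This paper is about the following topological converse, which makes sense for each $n\ge2$.

\begin{itemize}
\item[$(\mathrm R_n)$] \emph{Every torsion-free hyperbolic group $G$ with $\bd G\cong\Sier^{n-2}$ is the fundamental group of a compact aspherical topological $n$-manifold with nonempty boundary.}
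\end{itemize}

Kapovich and Kleiner \cite{kk} reduced $(\mathrm R_3)$ to the Cannon conjecture, and Lafont and Tshishiku \cite{lt} proved $(\mathrm R_n)$ for $n\ge7$. The bound in \cite{lt} comes from the theorem of Bartels, L\"uck and Weinberger \cite{blw} on groups with sphere boundary, which supplies the boundary components of the manifold. Ferry, L\"uck and Weinberger \cite{flw} remark, without giving details, that this theorem extends down one dimension, and that would give $(\mathrm R_6)$. The method stops there, since for $n=5$ the boundary components would have to be built by $4$-dimensional surgery.

We prove two theorems. The first rests on the observation that the universal covers of the boundary components can be read off from $\bd G$, with no surgery at all.

\begin{thm}\label{thm:main}
The statement $(\mathrm R_n)$ holds for every $n\ge5$. Moreover, the manifold can be chosen so that each boundary component is $\pi_1$-injective and is covered by $\R^{n-1}$.
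\end{thm}

The \emph{$4$-dimensional surgery conjecture} is the following assertion. Let $f$ be a degree one normal map from a compact topological $4$-manifold to a finite Poincar\'e pair. If $f$ is a homeomorphism on the boundary and its surgery obstruction vanishes, then $f$ is normally bordant, rel boundary, to a homotopy equivalence.

\begin{thm}\label{thm:four}
The statement $(\mathrm R_4)$ is equivalent to the $4$-dimensional surgery conjecture.
\end{thm}

Preprints of OpenAI from September 2026 give a counterexample to the surgery conjecture \cite{oai-pd4} and a proof of the Cannon conjecture \cite{oai-cannon}. With these two inputs, every dimension is decided.

\begin{cor}\label{cor:all}
For $n\ge2$, the statement $(\mathrm R_n)$ holds if and only if $n\ne4$. In particular, there is a torsion-free hyperbolic group $G$ with $\bd G\cong\Sier^2$ that is {\bf not} the fundamental group of any compact aspherical $4$-manifold.
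\end{cor}

Nothing is assumed here about the boundary of the $4$-manifold. We have not verified the two preprints. They are used only in Corollary \ref{cor:all}, for $n=4$ and $n=3$ respectively, and Theorems \ref{thm:main} and \ref{thm:four} are independent of them.

\medskip

\noindent{\it Structure of paper.} Section \ref{sec:prelim} collects facts about Sierpinski spaces and their peripheral subgroups. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:four} in Section \ref{sec:four}. Section \ref{sec:remarks} deduces Corollary \ref{cor:all}.

\section{Sierpinski spaces and peripheral subgroups}\label{sec:prelim}

A family of subsets of a compact metric space is \emph{null} if, for each $\epsilon>0$, only finitely many members have diameter greater than $\epsilon$.

\begin{defn}[Cannon \cite{cannon}]
Let $D_1,D_2,\ldots\subset S^{n-1}$ be a null family of open sets with pairwise disjoint closures and dense union, such that each $S^{n-1}\setminus D_i$ is a closed $(n-1)$-ball. Then $\Sier^{n-2}=S^{n-1}\setminus\bigcup D_i$ is a \emph{Sierpinski space}, and the spheres $\pa D_i$ are its \emph{peripheral spheres}.
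\end{defn}

Cannon proved that the homeomorphism type of $\Sier^{n-2}$ depends only on $n$. He excluded the ambient sphere $S^4$, but Quinn's annulus theorem removes that restriction; see \cite[Section 2]{lt} and \cite[Appendix]{desouza}. We may therefore take the $D_i$ to be round balls.

Let $n\ge3$, and let $\mathcal P$ be the set of peripheral spheres. These are exactly the embedded $(n-2)$-spheres that do not separate $\Sier^{n-2}$, so every homeomorphism permutes them. Since $\Sier^{n-2}$ is the intersection of the manifolds $S^{n-1}\setminus(D_1\cup\dots\cup D_k)$, its reduced \v Cech cohomology is concentrated in degree $n-2$. Restriction to the peripheral spheres gives an exact sequence
\begin{equation}\label{eq:cech}
0\to\check H^{n-2}(\Sier^{n-2})\to\bigoplus_{S\in\mathcal P}H^{n-2}(S)\xrightarrow{\ \mathrm{sum}\ }\Z\to0,
\end{equation}
and likewise with coefficients in $\Ft$.

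We will use three standard facts about a hyperbolic group $\Ga$. Here $A,A'$ are quasiconvex subgroups, and $\bd A$ is identified with the limit set of $A$.
\begin{itemize}
\item[(Q1)] $A$ acts properly and cocompactly on $(\Ga\cup\bd\Ga)\setminus\bd A$. If $a_j\in A$ converge to $\zeta\in\bd A$, then $a_jx\to\zeta$ uniformly for $x$ in compact subsets of this space. See \cite{swenson}.
\item[(Q2)] $\bd A\cap\bd A'=\bd(A\cap A')$. See \cite{gmrs}.
\item[(Q3)] If $\Ga$ acts freely, properly and cocompactly on a contractible ENR $E$, then $E\cup\bd\Ga$ is a compact contractible ENR in which $\bd\Ga$ is a $Z$-set. In particular, the coboundary map identifies the reduced group $\check H^{i-1}(\bd\Ga)$ with $H^i_c(E)$. See \cite{bm,bestvina}.
\end{itemize}

The next lemma is due to Kapovich and Kleiner \cite[Theorem 8]{kk} for $n=3$, and their argument works in every dimension.

\begin{lem}\label{lem:periph}
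Let $n\ge3$, and let $G$ be a torsion-free hyperbolic group with $\bd G\cong\Sier^{n-2}$. Then $\mathcal P/G$ is finite. The stabilizer $H_S$ of $S\in\mathcal P$ is quasiconvex, has limit set $S$, and acts freely on $\mathcal P\setminus\{S\}$.
\end{lem}

\begin{proof}
There is $\epsilon>0$ such that $G$ can move any triple of distinct points of $\bd G$ to an $\epsilon$-separated triple. Only finitely many peripheral spheres contain such a triple. So $\mathcal P/G$ is finite, and $H_S$ acts cocompactly on the distinct triples of $S$. As $S$ is connected, the centers of these triples are coarsely dense in the union of the geodesics with endpoints in $S$. Hence $H_S$ is quasiconvex with limit set $S$. By (Q1), the stabilizer in $H_S$ of any other peripheral sphere is finite, hence trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
There are three steps. The first two only require $n\ge3$, and they will be used again for $n=4$.

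\step{1}{The boundary components}
Identify $\bd G$ with $S^{n-1}\setminus\bigcup D_i$, where the $D_i$ are round. An element $g\in G$ maps each $\pa D_i$ homeomorphically onto some $\pa D_j$. Extend $g$ over every $D_i$ by coning radially. The extension is continuous because $\{D_i\}$ is a null family. Coning respects composition, so we obtain an action of $G$ on $S^{n-1}$.

Fix $S=\pa D_k$, and put $O=S^{n-1}\setminus\overline{D_k}\cong\R^{n-1}$. We claim that $H_S$ acts properly and cocompactly on $O$. For a compact set $K\subset O$, let $K^*$ be the union of $K$ and all the closed balls $\overline{D_i}$ that meet $K$. These balls lie in $O$ and form a null family, so $K^*$ is a compact subset of $O$. If $h\in H_S$ and $hK$ meets $K$, then $h(K^*\cap\bd G)$ meets $K^*\cap\bd G$. By (Q1), this happens for only finitely many $h$. Next, (Q1) provides a compact set $K\subset\bd G\setminus S$ whose $H_S$-translates cover $\bd G\setminus S$. The translates of $K^*$ then cover $O$, which proves the claim.

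As $H_S$ is torsion-free, $N_S=O/H_S$ is a closed $(n-1)$-manifold with fundamental group $H_S$ and universal cover $\R^{n-1}$. (This imitates the familiar description of a cusp cross-section as the quotient of a punctured sphere by a parabolic group; compare \cite{kk,tw} for $n=3$.)

\step{2}{Poincar\'e duality}
Let $N$ be the disjoint union of the $N_S$, one for each orbit in $\mathcal P$. Let $X$ be the mapping cylinder of the natural map from $N$ to a finite model of $BG$. The preimage $\wt N$ of $N$ in the universal cover $\wt X$ has one component $\wt N_S$ for each $S\in\mathcal P$. The closure of $\wt N_S$ in $\wt X\cup\bd G$ is its compactification $\wt N_S\cup S$. By (Q3) and naturality of the coboundary, the restriction $H^*_c(\wt X)\to H^*_c(\wt N)$ is concentrated in degree $n-1$, where it is the injection in \eqref{eq:cech}. Therefore
\[
H^i(X,N;\Z G)=H^i_c(\wt X,\wt N)\cong\begin{cases}\Z&\text{if } i=n,\\0&\text{otherwise.}\end{cases}
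\]
By part (a) of the following theorem, $(X,N)$ is a Poincar\'e pair.

\begin{thm}[{Davis--Hillman \cite[Theorems C and D]{dh}}]\label{thm:dh}
Let $(X,N)$ be a pair in which $X$ is aspherical and finitely dominated, with fundamental group $\pi$, and $N$ is a nonempty closed $(n-1)$-manifold.
\begin{itemize}
\item[(a)] If $H^i(X,N;\Z\pi)$ is infinite cyclic for $i=n$ and zero otherwise, then $(X,N)$ is an $n$-dimensional Poincar\'e pair.
\item[(b)] Suppose that $(X,N)$ is a Poincar\'e pair of dimension $n\ge5$, and that $\pi$ satisfies the Farrell--Jones conjectures in $K$- and $L$-theory. Then there are a compact $n$-manifold $W$ and a homotopy equivalence $W\to X$ restricting to a homeomorphism $\pa W\to N$.
\end{itemize}
\end{thm}

\step{3}{Surgery rel boundary}
Now let $n\ge5$. Hyperbolic groups satisfy the Farrell--Jones conjectures \cite{bl,blr}, so Theorem \ref{thm:dh}(b) gives the required manifold. For hyperbolic groups, part (b) is the computation of the total surgery obstruction in \cite[Section 3]{lt}. The boundary is held fixed throughout, so no $4$-dimensional surgery occurs when $n=5$.
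\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

We begin with the easy implication. Assume the surgery conjecture, let $G$ be torsion-free hyperbolic with $\bd G\cong\Sier^2$, and let $(X,N)$ be the $4$-dimensional Poincar\'e pair of Section \ref{sec:main}. The group $G\times\Z$ also satisfies the Farrell--Jones conjectures (see \cite{bl,flw}). So Theorem \ref{thm:dh}(b) gives a homotopy equivalence $h$ from a compact $5$-manifold to $X\times S^1$ that is a homeomorphism on the boundary. It is simple, since $\mathrm{Wh}(G\times\Z)=0$. Making $h$ transverse to $X\times\{\mathrm{pt}\}$ rel boundary \cite[Chapter 9]{fq}, we get a degree one normal map to $(X,N)$ that is a homeomorphism on the boundary. Its obstruction is the image of the obstruction of $h$ under Shaneson's homomorphism $L_5^s(\Z[G\times\Z])\to L_4^h(\Z G)$ \cite{shaneson}. (The $L$-groups carry the orientation character, and one may multiply by $\mathbb{CP}^2$ to reach the range of dimensions in \cite{shaneson}.) So the obstruction vanishes, and the surgery conjecture gives $(\mathrm R_4)$.

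For the other implication we use Freedman's reformulation of the surgery conjecture.

\begin{defn}
An action of a finitely generated free group $F$ on $S^3$ is \emph{admissible} if it preserves a Cantor set $\Lambda$, possibly wild, and is free, proper and cocompact on $\Omega=S^3\setminus\Lambda$. A \emph{filling} of the closed $3$-manifold $M=\Omega/F$ is a compact $4$-manifold with boundary $M$ over which the classifying map $M\to BF$ extends to a homotopy equivalence.
\end{defn}

A Cantor set does not separate any connected open subset of $S^3$. So $S^3$ is the end compactification of $\Omega$, and we may identify $\Lambda$ with $\bd F$.

\begin{thm}[{Freedman \cite{freedman}; see also \cite{cf} and \cite[Chapter 12]{fq}}]\label{thm:freedman}
If $M$ has a filling for every admissible action, then the $4$-dimensional surgery conjecture holds.
\end{thm}

The manifolds $M$ that matter here are the zero-framed surgeries on Whitehead doubles of generalized Borromean rings. Their fillings are the solutions of the universal surgery problems. Freedman expresses the hypothesis as an extension of the action to the $4$-ball, which is the end compactification of the universal cover of a filling. Theorem \ref{thm:four} now follows from the next result.

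\begin{prop}\label{prop:main}
For every admissible action there is a torsion-free hyperbolic group $G$ with $\bd G\cong\Sier^2$ and with the following property. If $G$ is the fundamental group of a compact aspherical $4$-manifold, then $M$ has a filling.
\end{prop}

The construction is a form of Davis's reflection trick \cite{davis}, which is also used in \cite{oai-pd4} to obtain a Poincar\'e duality group with no manifold model. Starting from an admissible action is what allows us to identify the boundary at infinity. We need the following results on cell-like maps. The manifolds in them have no boundary.

\begin{itemize}
\item[(C1)] A proper cell-like map between ENRs is a homotopy equivalence over every open set. Between $3$-manifolds, or between $4$-manifolds, it can be approximated by homeomorphisms in the fine topology. See \cite{arm,sieb}, together with the Poincar\'e conjecture, and \cite{quinn3}.
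\item[(C2)] Let $\rho$ be a surjective map between closed $3$-manifolds whose point preimages are connected and have arbitrarily small acyclic neighborhoods. Then all but finitely many point preimages are cellular \cite{wright}.
\item[(C3)] The limit of an inverse sequence of $3$-spheres, with bonding maps that can be approximated by homeomorphisms, is a $3$-sphere \cite{brown}.
\item[(C4)] A connected ENR homology $4$-manifold that contains a nonempty open manifold subset is the image of a $4$-manifold under a proper cell-like map \cite{quinn3,quinn-res}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:main}]\mbox{}

\step{1}{A hyperbolic reflection group}
By Przytycki--\'Swi\k{a}tkowski \cite{ps}, $M$ has a flag triangulation $L_0$ in which every $4$-cycle has a diagonal. Let $L$ be its lift to $\Omega$. Then $L$ is flag, and adjacent vertices of $L$ lie in different $F$-orbits. Let $C$ be the right-angled Coxeter group with one generator for each vertex of $L$, two generators commuting when they are adjacent. Set
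\[\Ga=C\rtimes F.\]
We generate $\Ga$ by a basis of $F$ together with one vertex from each of the finitely many $F$-orbits. Call these vertices \emph{basic}.

Let $\Sigma$ be the Davis complex of $C$. It is a simply connected $4$-dimensional cube complex whose $1$-skeleton is the Cayley graph of $C$ and whose vertex links are copies of $L$. The group $\Ga$ acts on $\Sigma$, transitively on vertices, with finite edge stabilizers and finitely many orbits of cubes. The stabilizer of the identity vertex $o$ is $F$.

Give each cube the metric of a small regular hyperbolic cube. The condition on $4$-cycles ensures that the resulting spherical metric on $L_0$ is CAT(1) \cite[Appendix I]{davis}. The same holds for its cover $L$, since closed geodesics project to closed local geodesics. Thus $\Sigma$ is a complete CAT($-1$) space. It is not locally compact at the vertices.

The $1$-skeleton of $\Sigma$ is therefore hyperbolic. It is also \emph{fine}: each edge lies in only finitely many embedded cycles of a given length $\ell$. Indeed, such a cycle bounds a disk diagram with at most $\ell^2$ squares, the diagram is a topological disk, and each edge of $\Sigma$ lies in finitely many squares. So $\Ga$ is hyperbolic relative to $F$ \cite{bowditch}. Since $F$ is hyperbolic, so is $\Ga$ \cite[Corollary 2.41]{osin}.

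The subgroup $F$ is a retract of $\Ga$, hence quasiconvex. It acts freely on the link of $o$, so distinct vertices have trivially intersecting stabilizers. By (Q2), the sets $c\,\bd F$, $c\in C$, are pairwise disjoint.

\step{2}{Walls}
A \emph{wall} $w$ is a hyperplane of $\Sigma$. It is the fixed set of a reflection $r_w\in C$, and it bounds two closed convex half-spaces $w^\pm$, where $o\in w^-$. The edges dual to $w$ are all labeled by the same vertex of $L$, the \emph{type} of $w$. Distinct walls that meet have adjacent types. Let $J_w$ be the stabilizer of $w$ in $\Ga$, and let $S_w$ be its limit set. Put
\[\Ga_w^\pm=\{g\in\Ga: go\in w^\pm\},\]
and let $B_w^\pm\subset\bd\Ga$ be the set of accumulation points of $\Ga_w^\pm$. These two closed sets cover $\bd\Ga$ and are exchanged by $r_w$. We record three properties.

\begin{itemize}
\item[(W1)] $J_w$ is quasiconvex, the sets $\Ga_w^\pm$ are uniformly quasiconvex, and $B_w^+\cap B_w^-=S_w$.
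\item[(W2)] The sets $\Ga_w^+\cup B_w^+$ form a null family in $\Ga\cup\bd\Ga$.
\item[(W3)] If $w$ and $w'$ are disjoint, then so are $S_w$ and $S_{w'}$.
\end{itemize}

For (W1), write $w=gw_s$, where $s$ is basic and $w_s$ is dual to the edge $[o,so]$. An element of $J_{w_s}$ preserves the type $s$, so it lies in $C$. Hence $J_{w_s}$ is generated by $s$ and its neighbors. It acts geometrically on the convex set $w_s$, so it is undistorted in $\Ga$, and therefore quasiconvex. In the Cayley graph of $\Ga$, the endpoints of the edges joining $\Ga_w^+$ to $\Ga_w^-$ form exactly the coset $gJ_{w_s}$. A geodesic can change sides only through this quasiconvex coset. This gives (W1), with uniform constants because there are finitely many basic vertices.

Only finitely many walls separate $o$ from a given vertex. So only finitely many of the sets $\Ga_w^+$ meet a given finite subset of $\Ga$, and (W2) follows from uniform quasiconvexity.

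If (W3) failed, then by (Q2) an element $g$ of infinite order would commute with both $r_w$ and $r_{w'}$. The element $r_wr_{w'}$ also has infinite order, so it would share a nontrivial power with $g$, because $\Ga$ is hyperbolic. This is impossible, as $r_w$ conjugates $r_wr_{w'}$ to its inverse.

The geometric content of the proof is in the next lemma.

\begin{lem}\label{lem:sphere}
\mbox{}
\begin{itemize}
\item[(a)] $\bd\Ga$ is homeomorphic to $S^3$.
\item[(b)] There is a homeomorphism $(\bd\Ga\setminus\bd F)/F\to M$ that commutes up to homotopy with the maps to $BF$.
\item[(c)] For each wall $w$, the sets $B_w^+$ and $B_w^-$ are $3$-balls with boundary $S_w$.
\end{itemize}
\end{lem}

We postpone its proof to Steps 6--8 and first deduce the proposition.

\step{3}{The group $G$}
Fix an $F$-orbit $V$ of vertices of $L$. No two of them are adjacent, so the walls with type in $V$ are pairwise disjoint. They have a dual tree, on whose vertices $\Ga$ acts transitively. The stabilizer of the complementary region containing $o$ is
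\[G_0=\langle s: s\notin V\rangle\rtimes F.\]
Let $\mathcal W$ be the set of walls bounding this region. Then $\Ga\setminus G_0$ is the disjoint union of the sets $\Ga_w^+$, $w\in\mathcal W$. A geodesic that leaves $G_0$ through one of the cosets of Step 2 can return only through the same coset, and that coset lies within distance $1$ of $G_0$. So $G_0$ is quasiconvex, and $S_w\subset\bd G_0$ for $w\in\mathcal W$. We claim that
\[\bd G_0=\bd\Ga\setminus\bigcup_{w\in\mathcal W}(B_w^+\setminus S_w).\]
The inclusion $\subset$ holds because $G_0\subset\Ga_w^-$. Conversely, write a point $p$ of the right side as a limit of elements $g_j\in\Ga$. After passing to a subsequence, the $g_j$ all lie in $G_0$, or all lie in one $\Ga_w^+$, or lie in distinct sets $\Ga_{w_j}^+$. In the second case $p\in S_w$. In the third case $p\in\bd G_0$ by (W2), since each $\Ga_{w_j}^+$ is adjacent to $G_0$. This proves the claim.

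For distinct $w,w'\in\mathcal W$ we have $B_w^+\subset B_{w'}^-$ and $B_{w'}^+\subset B_w^-$. So the balls $B_w^+$, $w\in\mathcal W$, are pairwise disjoint by (W1) and (W3). They form a null family by (W2). The union of their interiors is nonempty and $G_0$-invariant, so by (Q1) it accumulates on all of $\bd G_0$ and is dense. By Lemma \ref{lem:sphere}, $\bd G_0$ is a Sierpinski space $\Sier^2$ with peripheral spheres $S_w$, $w\in\mathcal W$.

Let $\phi$ be the homomorphism from $\Ga$ to the $\Ft$-vector space on the vertices of $L_0$ that kills $F$ and sends each vertex of $L$ to its image. A nontrivial torsion element of $\Ga$ lies in $C$, so it is conjugate to the product of the vertices of a simplex, and $\phi$ does not kill it. Define
\[G=G_0\cap\ker\phi.\]
This is a torsion-free hyperbolic group with $\bd G\cong\Sier^2$, and it contains $F$.

\step{4}{From $G$ to a closed manifold}
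Suppose that $G=\pi_1(W)$ for a compact aspherical $4$-manifold $W$. Let $\mathcal Y$ be the set of components of $\pa\wt W$.

\smallskip
\noindent\underline{Claim:} Each $Y\in\mathcal Y$ is acyclic, and there is a $G$-equivariant bijection $\mathcal P\to\mathcal Y$.
\smallskip

By Lefschetz duality and (Q3), there are equivariant isomorphisms of reduced groups
\[\wt H_i(\pa\wt W)\cong H_c^{3-i}(\wt W)\cong\check H^{2-i}(\bd G).\]
These vanish for $i>0$, which proves acyclicity. For $i=0$ and coefficients in $\Ft$, the sequence \eqref{eq:cech} shows that the augmentations $\Ft[\mathcal Y]\to\Ft$ and $\Ft[\mathcal P]\to\Ft$ have isomorphic kernels. Call this $G$-module $\Delta$.

Fix $S\in\mathcal P$ and write $H=H_S$. As an $\Ft H$-module, $\Delta\cong\Ft[\mathcal P\setminus\{S\}]$ is free, by Lemma \ref{lem:periph}. By Section \ref{sec:main}, $H$ is the fundamental group of a closed aspherical $3$-manifold. Hence
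\[H_3(H;\Ft[\mathcal Y])\cong H_3(H;\Ft)=\Ft.\]
By Shapiro's lemma, the left side has one summand $\Ft$ for each finite $H$-orbit in $\mathcal Y$, and infinite orbits contribute nothing. So there is exactly one finite orbit. It consists of a single component $Y_S$, since otherwise the free module $\Delta$ would contain a nonzero element with finite orbit.

The map $S\mapsto Y_S$ is equivariant. Since $Y_S$ is acyclic, $H_3(Y_S/H;\Ft)=H_3(H;\Ft)\ne0$, so $Y_S/H$ is compact. Thus $H$ has finite index in the stabilizer of $Y_S$. That stabilizer then has limit set $S$, so it equals $H$. It follows that $S\mapsto Y_S$ is injective.

Let $S$ range over orbit representatives. The mod $2$ fundamental classes of the components $Y_S/H_S$ of $\pa W$ have the same images in $H_3(G;\Ft)$ as those of the $N_S$. These images sum to zero, because $(X,N)$ is a Poincar\'e pair. But no proper nonempty union of boundary components of $W$ is null-homologous mod $2$. So $S\mapsto Y_S$ is surjective, and the Claim is proved.

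\smallskip
Let $R$ be the kernel of the retraction $\Ga\to G_0$ that kills $V$. Then $\Ga=R\rtimes G_0$, and $R$ acts simply transitively on the vertices of the tree of Step 3. So $R$ is the free product of the groups $\langle r_w\rangle$, $w\in\mathcal W$. Define
\[E=(R\times\wt W)/\!\sim,\qquad (r,y)\sim(rr_w,y)\quad\text{for }w\in\mathcal W,\ y\in Y_{S_w}.\]
This is a $4$-manifold without boundary. It is a tree of contractible pieces glued along acyclic boundary components, so it is simply connected and acyclic, hence contractible. The group $R\rtimes G$ acts on it properly and cocompactly by $r'g\cdot[r,y]=[r'grg^{-1},gy]$. The subgroup $(R\rtimes G)\cap\ker\phi$ is torsion-free, so it acts freely. It contains $F$ and has finite index in $\Ga$.

\step{5}{The filling}
As in \cite{blw}, we compactify and then apply Quinn's theorem. By (Q3), $\overline E=E\cup\bd\Ga$ is a compact contractible ENR with $\bd\Ga$ as a $Z$-set. By (Q1), $F$ acts freely, properly and cocompactly on the contractible space $\overline E\setminus\bd F$. The quotient $K$ is a compact ENR homotopy equivalent to $BF$. By Lemma \ref{lem:sphere}(b), it is the disjoint union of the open $4$-manifold $E/F$ and a $Z$-set that we may identify with $M$.

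Let $K'=K\cup_M(M\times[0,\infty))$. At a point $x\in M$, the local homology groups of $K$ and of the collar vanish. The Mayer--Vietoris sequence gives $H_i(K',K'\setminus x)\cong H_{i-1}(M,M\setminus x)$. So $K'$ is an ENR homology $4$-manifold, and (C4) gives a proper cell-like map $q\colon W'\to K'$ from a $4$-manifold. By (C1), $q$ is a homotopy equivalence, and over $M\times(0,\infty)$ it can be finely approximated by a homeomorphism $q'$. Then
\[W'\setminus(q')^{-1}\big(M\times(1,\infty)\big)\]
is a compact $4$-manifold with boundary $M$, and it is a deformation retract of $W'$. It is a filling of $M$. It remains to prove Lemma \ref{lem:sphere}.

\step{6}{An inverse limit of spheres}
We follow the inverse limit method of Davis--Januszkiewicz \cite{dj}, after adding a copy of $\Lambda$ at each vertex in the spirit of Dahmani \cite{dahmani}.

The walls cut $\Sigma$ into closed \emph{chambers} $cQ$, $c\in C$. The chamber $Q$ is a geodesic cone with apex $o$ over the link $L=\Omega$. Enlarge it to the cone $\wh Q$ over $S^3=\Omega\cup\Lambda$ by adding a radial segment for each point of $\Lambda$. Thus $\wh Q$ is a $4$-ball with boundary $S^3$.

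A \emph{polytope} is an intersection of half-spaces that is a finite, nonempty union of chambers. Every finite set of chambers lies in a polytope, namely the intersection of all the half-spaces containing it. For a polytope $P$, let $\wh P$ be the compact space obtained by enlarging each of its chambers.

Each $\wh P$ is a $4$-ball, by induction on the number of chambers. Indeed, a wall $w$ that separates two chambers of $P$ cuts $P$ into smaller polytopes $P^\pm$, and $\wh P$ is the union of $\wh P^+$ and $\wh P^-$ along $P\cap w$. The wall $w$ is the Davis complex of a flag $2$-sphere, and $P\cap w$ is a polytope in it. The same induction in lower dimensions shows that $P\cap w$ is a PL $3$-ball. It lies in the polyhedral part of $\pa\wh P^\pm$, so it is flat there, and the union is a ball. The sphere $\pa\wh P$ consists of the sets $c\Lambda$ for the chambers $cQ\subset P$, together with the points of $P$ on walls that do not cut $P$.

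We will use the following observation several times.
\begin{itemize}
\item[$(*)$] If a geodesic from $o$ continues after it first meets a wall $w$, then it enters $w^+\setminus w$ at once and stays there.
\end{itemize}
To see this, note that the space of directions at the first meeting point is a spherical suspension whose equator is tangent to $w$. The direction back to $o$ lies in an open hemisphere. Any direction at distance $\pi$ from it lies in the opposite open hemisphere. The geodesic cannot return, because $w^-$ is convex.

Let $P$ be a polytope containing $o$. For $y\in\wh P$, define an arc $\ga_y\subset\wh P$ from $o$ to $y$ as follows. If $y\in P$, it is the geodesic. If $y$ lies on an added segment at the vertex $c$, it is the geodesic $[o,c]$ followed by part of that segment.

The arc $\ga_y$ depends continuously on $y$ in the Hausdorff topology. This needs checking only along the added segments at a vertex $c\ne o$. There it holds because all directions at $c$ outside a compact subset of $L$ are at distance at least $\pi$ from the direction of $[c,o]$, so the corresponding arcs pass through $c$.

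The arcs can also be parametrized continuously in $y$. Choose a metric $d$ on $\wh P$ and a dense sequence $(p_i)$, and use as parameter the function
\[y\longmapsto\sum_i2^{-i}\big(d(p_i,o)-d(p_i,\ga_y)\big),\]
which is continuous and increases strictly along each arc. We can therefore slide all points continuously back along their arcs.

Choose polytopes $Q=P_0\subset P_1\subset\cdots$ exhausting $\Sigma$, and put $T_k=\pa\wh P_k\cong S^3$. By $(*)$, for each $y\in T_{k+1}$ the arc $\ga_y$ meets $T_k$ in exactly one point $\rho_k(y)$. The map $\rho_k\colon T_{k+1}\to T_k$ has closed graph, so it is continuous.

We show that $\rho_k$ is cell-like, starting with a duality argument like that of P.~Thurston \cite{thurston}. For $x\in T_k$, consider the compact set
\[A_x=\{y\in\wh P_{k+1}: x\in\ga_y\}.\]
Sliding along arcs contracts $A_x$ to $x$, and contracts $\wh P_{k+1}\setminus A_x$ to $o$. By duality in the $4$-ball,
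\[\check H^i(A_x,A_x\cap T_{k+1})\cong H_{4-i}(\wh P_{k+1},\wh P_{k+1}\setminus A_x)=0\quad\text{for all }i.\]
So $\rho_k^{-1}(x)=A_x\cap T_{k+1}$ has the \v Cech cohomology of a point. In particular $\rho_k$ is onto, and by the Vietoris--Begle theorem the preimages of open balls are acyclic. By (C2), all but finitely many point preimages are cellular.

Now let $x\in T_k$ be arbitrary. Over a small punctured ball around $x$, the map $\rho_k$ is cell-like, so by (C1) it is finely approximated there by a homeomorphism. Pulling back small round spheres, we see that $\rho_k^{-1}(x)$ has arbitrarily small neighborhoods bounded by bicollared $2$-spheres. These neighborhoods are balls, by the Schoenflies theorem. Thus every point preimage is cellular.

By (C1) and (C3),
\[Z=\varprojlim\,(T_k,\rho_k)\cong S^3.\]
The projections $\pi_k\colon Z\to T_k$ are cell-like, since their point preimages are inverse limits of cell-like sets.

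\step{7}{Identifying the limit with $\bd\Ga$}
A point $z\in Z$ determines an increasing sequence of arcs $\ga_{\pi_k(z)}$. Either these stabilize at an arc ending in a point $c\lambda\in c\Lambda$, or their union is a geodesic that leaves every $P_k$. In the second case the geodesic is an infinite ray, because $\Sigma$ is complete and the interiors of the $P_k$ cover $\Sigma$. Conversely, every point $c\lambda$ and every infinite ray from $o$ arises in this way. In particular, $F$ acts on the set $Z$.

Say that $z$ \emph{crosses} a wall if its path meets the wall. A point $c\lambda$ crosses finitely many walls. An infinite ray crosses infinitely many, since chambers are bounded.

Associate to $z$ a sequence $(g_j)$ in $\Ga$. If $z=c\lambda$, take $g_j=cf_j$, where $f_j\in F$ converge to $\lambda$. If $z$ is an infinite ray, choose $g_j$ with $z(j)\in g_jQ$. By $(*)$, the sequence eventually lies in $\Ga_w^+$ if $z$ crosses $w$, and it lies in $\Ga_w^-$ otherwise. It converges to a point $\psi(z)\in\bd\Ga$ that does not depend on the choices; for infinite rays this follows from (W2). The map $\psi\colon Z\to\bd\Ga$ is $F$-equivariant, and
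\begin{equation}\label{eq:sides}
\psi(z)\in B_w^+\ \text{ if $z$ crosses $w$},\qquad \psi(z)\in B_w^-\ \text{ otherwise}.
\end{equation}

Let $Z_w\subset Z$ be the set of points that cross $w$. For large $k$ the wall $w$ cuts $P_k$, and $O_k=\pa\wh P_k^+\setminus w$ is an open $3$-ball in $T_k$. The set $Z_w$ is the increasing union of the sets $\pi_k^{-1}(O_k)$. By (C1), it is \emph{open and contractible}.

\smallskip
\noindent\emph{$\psi$ is continuous.} At an infinite ray, this follows from \eqref{eq:sides}, (W2) and the openness of the sets $Z_w$. Suppose instead that $z_i\to c\lambda$. Fix $k$ with $cQ\subset P_k$, so that $x_i=\pi_k(z_i)$ lies in $c\,\pa\wh Q$ for large $i$. If $x_i\in c\Lambda$, then $z_i=x_i$ and there is nothing to prove. Otherwise $x_i\in cf_i(Q\cap w_{s_i})$, where $s_i$ is basic and $f_i\in F$. The sets $Q\cap w_s$ are compact, so $f_i\to\lambda$. Now $z_i$ crosses the wall $w_i=cf_iw_{s_i}$, and $\Ga_{w_i}^+$ contains $cf_i$ or $cf_is_i$. Each wall occurs as $w_i$ only finitely often. So \eqref{eq:sides} and (W2) give $\psi(z_i)\to\psi(c\lambda)$.

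\smallskip
\noindent\emph{$\psi$ is surjective.} Its image is compact and contains $\Ga\cdot\bd F$, which is dense.

\smallskip
\noindent\emph{$\psi$ is injective.} On the points $c\lambda$, this was shown in Step 1. Let $\xi$ be an infinite ray, and let $z\ne\xi$. At most four walls can meet pairwise. By Ramsey's theorem, every infinite set of walls crossed by $\xi$ has an infinite subset of pairwise disjoint walls. Their half-spaces $w^+$ are nested, and their distances from $o$ tend to infinity.

It follows that $z$ and $\xi$ cross only finitely many common walls. Otherwise $z$ would be an infinite ray, and the geodesics $[z(t),\xi(t)]$ would eventually lie in convex sets arbitrarily far from $o$. In a CAT($-1$) space this forces $z=\xi$.

So there are disjoint walls $w,w'$, with $w'^+\subset w^+$, that are crossed by $\xi$ but not by $z$. If $\psi(z)=\psi(\xi)$, then this point lies in $S_w\cap S_{w'}$, by \eqref{eq:sides} and (W1). That contradicts (W3).

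\smallskip
Thus $\psi$ is a homeomorphism, which proves Lemma \ref{lem:sphere}(a). The map $\pi_0\psi^{-1}\colon\bd\Ga\to T_0=\Omega\cup\Lambda$ is cell-like and $F$-equivariant, and the preimage of $\Lambda$ is exactly $\bd F$. It descends to a cell-like map of closed $3$-manifolds $(\bd\Ga\setminus\bd F)/F\to M$. By (C1), this map is homotopic to a homeomorphism, which proves (b).

\step{8}{Half-spaces give balls}
Let $U^\pm=B_w^\pm\setminus S_w$. These are disjoint open subsets of $\bd\Ga$. Since $J_w\subset C$ meets $F$ trivially, (Q2) gives $\bd F\subset U^-$, so both are nonempty. Let $J$ be a torsion-free subgroup of finite index in $J_w$ that preserves the sides of $w$ and the orientation of $\bd\Ga$.

By \eqref{eq:sides}, we have $U^+\subset\psi(Z_w)\subset U^+\cup S_w$. By (Q1), every point of $S_w$ is a limit of a $J$-orbit in $U^-$, so the open set $\psi(Z_w)$ misses $S_w$. Hence $U^+=\psi(Z_w)$ is contractible.

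By (Q1) again, $U^+/J$ is a closed aspherical $3$-manifold, and its fundamental group is hyperbolic. By geometrization, there is a cocompact isometric action of $J$ on $\mathbb H^3$ and an equivariant homeomorphism $\mathbb H^3\to U^+$. Extend it by the identification $\bd\mathbb H^3=\bd J=S_w$. The extension is a bijection from a closed $3$-ball onto $B_w^+$, and it is continuous by the last part of (Q1). Applying $r_w$ gives the same conclusion for $B_w^-$. This proves Lemma \ref{lem:sphere}(c), and with it Proposition \ref{prop:main} and Theorem \ref{thm:four}.
\end{proof}

\section{Remarks on the full range of dimensions}\label{sec:remarks}

Here are the two announced results that enter Corollary \ref{cor:all}.

\begin{thm}[OpenAI \cite{oai-cannon}]\label{thm:cannon}
A hyperbolic group with boundary $S^2$ acts properly, cocompactly and isometrically on $\mathbb H^3$.
\end{thm}

\begin{thm}[{OpenAI \cite[Section 2, ``The marked chamber'']{oai-pd4}}]\label{thm:chamber}
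There is a compact connected oriented smooth $4$-manifold $D$, with connected boundary and free fundamental group $\pi$, having the following properties.
\begin{itemize}
\item[(a)] $D$ is homotopy equivalent to a finite wedge of circles and $2$-spheres, and $\pi_2(D)$ has a hyperbolic basis over $\Z\pi$, represented by framed immersed spheres with vanishing self-intersection invariants.
\item[(b)] Attaching $3$-cells along this basis gives a $4$-dimensional Poincar\'e pair $(P,\pa D)$ with $P\simeq B\pi$.
\item[(c)] No compact oriented topological $4$-manifold with boundary $\pa D$ has a homotopy equivalence to $B\pi$ that extends the given map $\pa D\to B\pi$ up to homotopy.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:all}]
A torsion-free hyperbolic group whose boundary is a Cantor set is free, which gives $(\mathrm R_2)$. Theorem \ref{thm:cannon} and the doubling argument of \cite{kk} give $(\mathrm R_3)$. Theorem \ref{thm:main} covers $n\ge5$.

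For $n=4$, take $D$ as in Theorem \ref{thm:chamber}. By (a), it is spin and homotopy equivalent to a $2$-complex, so it is stably parallelizable. The inclusion $(D,\pa D)\to(P,\pa D)$ is therefore a degree one normal map. Its surgery kernel is the hyperbolic form on $\pi_2(D)$; the quadratic refinement is determined by the form, because $D$ is oriented and $\pi$ is torsion-free. So its surgery obstruction vanishes. By (c), the surgery conjecture is false, and by Theorem \ref{thm:four} so is $(\mathrm R_4)$. Finally, a group $G$ with boundary $\Sier^2$ has $H^4(G;\Z G)=0$, so it is not the fundamental group of a closed aspherical $4$-manifold either.
\end{proof}

The failure in dimension $4$ disappears after multiplying by a circle. As we saw at the start of Section \ref{sec:four}, if $G$ is torsion-free hyperbolic and $\bd G\cong\Sier^2$, then $G\times\Z$ is the fundamental group of a compact aspherical $5$-manifold. Our argument does not rule out a manifold model for a subgroup of finite index, and Krushkal \cite{krushkal} has shown that the canonical surgery problems can be solved after passing to a double cover.

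\begin{qu}
Does every torsion-free hyperbolic group with boundary $\Sier^2$ have a subgroup of finite index that is the fundamental group of a compact aspherical $4$-manifold?
\end{qu}

\end{document}
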